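\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{defs}[theo]{Definitions}
\newtheorem{cons}[theo]{Construction}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{prob}[theo]{Problem}
\newtheorem{overv}[theo]{Overview of results}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\cl}[1]{\textnormal{\textsc{#1}}}
\newcommand{\KO}[1]{\cl{Kor}(#1)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathbb C}\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
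\newcommand{\TT}{\mathbb T}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}\newcommand{\cM}{\mathcal M}
\newcommand{\discr}{{\mathrm{discr}}}

\title{Groups That Occur as Common Kernels\\ of Linear Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $\KO G$ be the common kernel of the continuous finite-dimensional representations of a topological group~$G$. We determine which groups occur as $\KO G$. For (almost) connected locally compact~$G$ these are the locally compact abelian groups with a finitely generated dense subgroup. For (almost) connected pro-Lie groups they are the products $\RR^I\times\ZZ^J\times C$ with $C$ compact abelian. Without any connectedness assumption we give necessary and sufficient conditions for Lie groups, pro-Lie groups and arbitrary topological groups. In particular, a locally compact group $K$ has the form $\KO G$ precisely if its inner automorphisms lie in $\KO{\Aut K}$. An example shows that $G$ cannot always be chosen locally compact.
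\end{abstract}

\section{What is asked and what is answered}

All topological groups are Hausdorff. A \emph{representation} of $G$ is a continuous homomorphism into some $\GL_n\CC$, and $\KO G$ consists of the elements killed by all representations. Given a class $\mathcal C$ of groups, one wants to know the class $\KO{\mathcal C}$ of groups isomorphic to $\KO G$ for some $G\in\mathcal C$.

Stroppel~\cite{St} solved this problem for almost connected Lie groups, where one obtains the compactly generated abelian Lie groups. For connected locally compact groups and for connected pro-Lie groups he gave lower and upper bounds, see \cite[6.3, 7.15, 9.2]{St}. For groups with infinitely many components he gave examples. We replace the bounds by equalities and then remove the connectedness assumption.

\begin{nota}
As in~\cite{St}, we write $\cl{TG}$, $\cl{LCG}$, $\cl{ProLie}$, $\cl{Lie}$ and $\cl{SepLie}$ for the classes of topological, locally compact, pro-Lie, Lie and separable Lie groups. Every discrete group counts as a Lie group. The prefixes $\cl{Conn}$ and $\cl{almConn}$ select the connected members and those with $G/G_0$ compact, where $G_0$ is the identity component.

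The center of $G$ is $\mathrm Z(G)$, the commutator group is $G'$, and $\TT=\RR/\ZZ$. The set $\Hom(G,H)$ consists of the continuous homomorphisms. By $\cN(G)$ we denote the set of closed normal subgroups $N$ with $G/N\in\cl{Lie}$, and by $q_N$ the quotient map. The group of topological automorphisms of $K$ is $\Aut K$, and $\iota(k)\in\Aut K$ is conjugation by~$k$.
\end{nota}

\begin{overv}
We prove the following.
\begin{itemize}
\item $\KO G=\KO{G_0}$ for every almost connected pro-Lie group, see~\ref{almconn}.
\item $\KO{\cl{almConnLCG}}=\KO{\cl{ConnLCG}}$ consists of the locally compact abelian groups with a finitely generated dense subgroup, see~\ref{lc}.
\item $\KO{\cl{almConnProLie}}=\KO{\cl{ConnProLie}}$ consists of the groups $\RR^I\times\ZZ^J\times C$ with $C$ compact abelian, see~\ref{pro}. This class is closed under completed quotients but not under closed subgroups, see~\ref{closure}.
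\item A group $K$ lies in $\KO{\cl{Lie}}$ precisely if it is a Lie group with $\iota(K)\le\KO{(\Aut K)_\discr}$, see~\ref{lie}. Criteria of the same kind determine $\KO{\cl{SepLie}}$, $\KO{\cl{ProLie}}$ and $\KO{\cl{TG}}$, see~\ref{lie}, \ref{prolie} and~\ref{tg}.
\item All locally compact abelian groups lie in $\KO{\cl{LCG}}$ and in $\KO{\cl{ProLie}}$. The compact members of the latter class are abelian, see~\ref{conseq}.
\end{itemize}
This settles Problems 9.1--9.4 of~\cite{St}, and Problem~9.5 for $\cl{ProLie}$. We do not determine $\KO{\cl{LCG}}$ completely. We decide membership of $K$ whenever $K/\mathrm Z(K)$ has a dense commutator group (\ref{lcg}), and we show that the resulting criterion fails in general (\ref{counter}).
\end{overv}

\begin{rems}
The position of $\KO G$ inside a \emph{given} group was studied by Goto~\cite{Go} and Hochschild~\cite{Ho} for connected Lie groups, and by Shtern~\cite{Sh} for connected locally compact groups. Lemma~\ref{torus} is classical, and we claim no novelty for the locally compact case of~\ref{modP}. For complex Lie groups see Aristov~\cite{Ar}.

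The criteria in Section~\ref{sec:crit} resemble the theorem of Gasch\"utz and Eick~\cite{Ei}: a finite group $K$ is the Frattini subgroup of a finite group precisely if $\iota(K)$ lies in the Frattini subgroup of $\Aut K$. Section~\ref{sec:cons} uses two familiar techniques, namely Baumslag's method for residual finiteness of amalgams~\cite{Ba} and the Neumanns' way of producing commutators in wreath products~\cite{NN}. The theorems that we quote are stated in Section~\ref{sec:app}.
\end{rems}

\section{Basic results}

The following facts will often be used without comment.

\begin{lemm}[{\cite[2.1, 2.2, 2.7, 3.4, 4.7, 5.1]{St}}]\label{basic}
Continuous homomorphisms $G\to H$ map $\KO G$ into $\KO H$, and $\cl{Kor}$ preserves cartesian products. If $N\le\KO G$ is closed and normal in $G$ then $\KO{G/N}=\KO G/N$. If $U$ is open, normal and of finite index in $G$ then $\KO U=\KO G$. The group $\KO G$ is trivial for compact~$G$, and central for $G\in\cl{ConnProLie}$.\qed
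\end{lemm}

\begin{lemm}\label{factor}
Let $B$ be a subgroup of a pro-Lie group~$G$, let $L$ be a Lie group, and let $f\in\Hom(B,L)$. Then there are $N\in\cN(G)$ and $\bar f\in\Hom(\overline{q_N(B)},L)$ with $f=\bar f\circ q_N|_B$. In particular, $\KO G=\varprojlim_{N\in\cN(G)}\KO{G/N}$.
\end{lemm}
\begin{proof}
Choose a compact symmetric identity neighborhood $V$ in $L$ that contains no non-trivial subgroup. The compact neighborhoods $V_k=\{g\mid g,g^2,\dots,g^k\in V\}$ have trivial intersection, so they form a basis at~$1$.

There are an identity neighborhood $U$ in $G$ and $N\in\cN(G)$ with $f(B\cap UN)\subseteq V$. Then $f$ kills $B\cap N$. If $W$ is an identity neighborhood with $W^k\subseteq U$ then $f(B\cap WN)\subseteq V_k$. So $f$ induces a homomorphism on $q_N(B)$ that is continuous for the topology inherited from $G/N$. It extends to the closure because $L$ is complete. For the last assertion take $B=G$.
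\end{proof}

\begin{theo}\label{almconn}
If $G$ is an almost connected pro-Lie group then $\KO G=\KO{G_0}$.
\end{theo}
\begin{proof}
We have $\KO{G_0}\le\KO G\le G_0$ because $G/G_0$ is compact. Let $\rho$ be a representation of~$G_0$. By~\ref{factor} we may write $\rho=\bar\rho\circ q_N$ with a representation $\bar\rho$ of $U=\overline{q_N(G_0)}$. The Lie group $(G/N)/U$ is a continuous image of the profinite group $G/G_0$, and is thus finite. Hence $q_N(\KO G)\le\KO{G/N}=\KO U$, and $\rho$ kills $\KO G$.
\end{proof}

\section{Levi factors of connected pro-Lie groups}

\begin{lemm}\label{torus}
If the Levi subgroups of a connected Lie group $L$ are linear then $\KO L$ is a (possibly trivial) torus.
\end{lemm}
\begin{proof}
Let $R$ be the radical. The connected nilpotent group $B=\overline{R'}$ has a unique maximal compact subgroup~$T$. This is a torus, and it is normal in~$L$. By Lie's Theorem every representation of $L$ is unipotent on~$B$, hence trivial on~$T$.

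It remains to see that $L/T$ is linear. By~\ref{maltsev}(b) we may assume $T=1$. Write $R/B$ as the product of a torus and a vector group, and let $F$ be the preimage in $R$ of the vector group. Then $F$ is normal, simply connected, and has no non-trivial compact subgroups. A maximal compact subgroup of $R$ maps onto the torus $R/F$, and thus is a complement for~$F$. Now apply~\ref{maltsev}(c) and~(a).
\end{proof}

\begin{cons}\label{P}
Let $G\in\cl{ConnProLie}$. By~\ref{HM} its Lie algebra is $\mathfrak r+\mathfrak s$, where $\mathfrak r$ is a pro-solvable ideal and $\mathfrak s=\prod_j\mathfrak s_j$ is a product of finite-dimensional simple Lie algebras. Let $S_j$ be the simply connected group with Lie algebra $\mathfrak s_j$, and put $S=\prod_jS_j$.

For $N\in\cN(G)$ the map from $\mathfrak s$ to the Lie algebra of $G/N$ kills almost all factors, so it integrates to $\varphi_N\in\Hom(S,G/N)$. These maps are compatible and define $\varphi\in\Hom(S,G)$. We put
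\[
D=\KO S=\prod\nolimits_j\KO{S_j},\qquad P=\overline{\varphi(D)}\le\KO G,\qquad P_N=\overline{q_N(P)}.
\]
Each $\KO{S_j}$ is a finitely generated discrete abelian group, see~\ref{maltsev}(d).
\end{cons}

\begin{prop}\label{modP}
For each $N\in\cN(G)$ the group $\KO{G/N}/P_N$ is a torus.
\end{prop}
\begin{proof}
The group in question is $\KO L$ for $L=(G/N)/P_N$. The Lie algebra of $G$ maps onto that of~$L$. The image of $\mathfrak r$ is a solvable ideal and the image of $\mathfrak s$ is semisimple, so the latter is a Levi subalgebra. The corresponding Levi subgroup is the quotient of a finite subproduct $S_*$ of $S$ by a discrete central subgroup containing $\KO{S_*}$. It is linear by~\ref{maltsev}(d) and~(b). Thus~\ref{torus} applies.
\end{proof}

\section{Almost connected locally compact groups}

\begin{theo}\label{lc}
For a topological group $A$ the following are equivalent.
\begin{enumerate}
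\item $A\in\KO{\cl{almConnLCG}}$.
\item $A\in\KO{\cl{ConnLCG}}$.
\item $A$ is locally compact abelian and has a finitely generated dense subgroup.
\item $A\cong\ZZ^f\times C\times\RR^e$ with $e,f$ finite and $C$ a compact abelian group whose dual embeds in $(\TT^k)_\discr$ for some finite~$k$.
\end{enumerate}
\end{theo}
\begin{proof}
Conditions (a) and (b) are equivalent by~\ref{almconn}. A group as in (c) is compactly generated, hence of the form $\ZZ^f\times C\times\RR^e$ with $C$ compact. Homomorphisms $\ZZ^k\to C$ with dense image are dual to injections of the dual of $C$ into~$\TT^k$. So (c) and (d) are equivalent.

Let $A=\KO G$ with $G\in\cl{ConnLCG}$. We use the notation of~\ref{P}. Pick a compact $N\in\cN(G)$. The product $S^*$ of all but finitely many $S_j$ satisfies $\varphi(S^*)\le N$, so $\varphi(\KO{S^*})\le\KO N=1$. Therefore $\varphi(D)$ is finitely generated.

The Lie quotients of $G/P$ are the groups $G/N$ with $P\le N\in\cN(G)$. By~\ref{factor} and~\ref{modP} the group $A/P=\KO{G/P}$ is a projective limit of tori. Thus it is compact and connected.

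Take $V$ and $C$ as in~\ref{iwasawa}, and let $E$ be the closed subgroup generated by~$V$. Then $E$ is separable and normal, and $G=EC$. Since $G/E$ is compact we have $A\le E$. A separable regular space has weight at most $2^{\aleph_0}$, so this bound holds for $A$ and for $A/P$. The dual of $A/P$ is therefore torsion-free of cardinality at most $2^{\aleph_0}$, and embeds in $\TT_\discr$. Hence $A/P$ has a dense cyclic subgroup. A lift of its generator together with $\varphi(D)$ generates a dense subgroup of~$A$. This proves~(c).

Conversely, let $A$ satisfy (c), and choose $\theta\colon\ZZ^k\to A$ with dense image. We vary the construction in~\cite[5.7]{St}. The universal cover $\tilde S$ of $\mathrm{SL}_2\RR$ has $\KO{\tilde S}=\ker(\tilde S\to\mathrm{SL}_2\RR)$, which we identify with~$\ZZ$, see \cite[4.2]{St}. The group
\[
G=(\tilde S^k\times A)/\{(z,\theta(z)^{-1})\mid z\in\ZZ^k\}
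\]
is locally compact. It contains $A$ as a closed subgroup, and $G/A\cong(\mathrm{SL}_2\RR)^k$. The image of $\tilde S^k$ is dense, so $G$ is connected. Finally $\theta(\ZZ^k)\le\KO G\le A$ gives $\KO G=A$.
\end{proof}

\begin{rema}
In particular, the whole group $\KO G$ has weight at most $2^{\aleph_0}$, as asked in \cite[9.1]{St}. The theorem says more than this. For instance, it excludes the metrizable group $(\ZZ/2\ZZ)^\NN$.
\end{rema}

\section{Almost connected pro-Lie groups}

We first show how to recognize the products that we are aiming at.

\begin{lemm}\label{recognize}
An abelian pro-Lie group $A$ is isomorphic to $\RR^I\times\ZZ^J\times C$ for some sets $I,J$ and some compact group $C$ if, and only if,
\begin{enumerate}
\item $A/M$ is compactly generated for each $M\in\cN(A)$, and
\item $\Hom(A,\ZZ)$ is a free abelian group.
\end{enumerate}
\end{lemm}
\begin{proof}
A continuous homomorphism from such a product to a Lie group factors through a finite subproduct. So the conditions are necessary.

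Assume (a) and (b). Put $V=\Hom(A,\RR)$ and $X=\Hom(A,\TT)$. Let $(f_j)_{j\in J}$ be a basis of $F=\Hom(A,\ZZ)\le V$. The $f_j$ are linearly independent over~$\RR$, because a subgroup of $\ZZ^n$ that lies in a real hyperplane lies in a rational one. Complete them by $(g_i)_{i\in I}$ to a basis of the vector space~$V$.

The natural map $e\colon V\to X$ has kernel $F$ and divisible image. Hence $X=e(V)\oplus Y$ for some subgroup~$Y$. Let $C$ be the compact dual of $Y_\discr$, and define a continuous homomorphism
\[
\eta\colon A\to\RR^I\times\ZZ^J\times C,\qquad
a\mapsto\bigl((g_i(a))_i,\ (f_j(a))_j,\ (y\mapsto y(a))\bigr).
\]
Every element of $V\cup X$ is the composite of $\eta$ with a continuous homomorphism. By (a) each $A/M$ embeds in some $\RR^a\times\TT^b$, so $V\cup X$ generates the topology of~$A$. Thus $\eta$ is an embedding. Its image is closed because $A$ is complete.

A character $\chi$ of the product is given by finitely many real coefficients $a_i,b_j$ and some $y\in Y$, in such a way that
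\[
\chi\circ\eta=e\Bigl(\sum a_ig_i+\sum b_jf_j\Bigr)+y .
\]
If this vanishes then $y=0$ and the sum in brackets lies in~$F$. So all $a_i$ vanish and all $b_j$ are integers, which means $\chi=0$. By Pontryagin duality, $\eta(A)$ has dense image in each finite subproduct. Hence $\eta$ is surjective.
\end{proof}

\begin{theo}\label{pro}
The classes $\KO{\cl{almConnProLie}}$ and $\KO{\cl{ConnProLie}}$ coincide. They consist of the groups $\RR^I\times\ZZ^J\times C$, where $I,J$ are arbitrary sets and $C$ is an arbitrary compact abelian group.
\end{theo}
\begin{proof}
The classes coincide by~\ref{almconn}, and all the products occur by \cite[6.3]{St}. Let $G\in\cl{ConnProLie}$. Then $A=\KO G$ is an abelian pro-Lie group, and we check the conditions of~\ref{recognize}.

For $N\in\cN(G)$ put $A_N=\overline{q_N(A)}$. This is a closed subgroup of the compactly generated abelian Lie group $\KO{G/N}$ (see \cite[4.5]{St}), so it is compactly generated. By~\ref{factor} every Lie quotient of $A$ is a continuous image of some~$A_N$. This gives~(a).

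Suppose that $f\in\Hom(A,\ZZ)$ vanishes on $\varphi(D)$, with notation as in~\ref{P}. By~\ref{factor} it comes from some $\bar f\in\Hom(A_N,\ZZ)$, and $\bar f$ vanishes on~$P_N$. The group $A_N/P_N$ is compact by~\ref{modP}, whence $f=0$. So composition with $\varphi$ embeds $\Hom(A,\ZZ)$ in
\[
\Hom(D,\ZZ)=\bigoplus\nolimits_j\Hom(\KO{S_j},\ZZ).
\]
This group is free abelian, and then so is each of its subgroups. This gives~(b).
\end{proof}

\begin{coro}\label{closure}
The class $\KO{\cl{ConnProLie}}$ contains the completions of all Hausdorff quotients of its members. It does not contain all closed subgroups of $\ZZ^{2^{\aleph_0}}$. In particular, the upper bound in \cite[9.2]{St} is not attained.
\end{coro}
\begin{proof}
Let $B$ be the completion of a quotient of a member~$A$. Then $B$ is an abelian pro-Lie group containing a dense image of~$A$. So $\Hom(B,\ZZ)$ embeds in $\Hom(A,\ZZ)$. Each Lie quotient of $B$ contains a dense image of a Lie quotient of~$A$, and is therefore compactly generated. Thus~\ref{recognize} applies to~$B$.

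Now let $\Pi=(\ZZ^\NN)_\discr$, and consider the closed subgroup $B=\Hom(\Pi,\ZZ)$ of $\ZZ^\Pi$; a similar group appears in \cite[5.2]{HM}. Evaluation embeds $\Pi$ in $\Hom(B,\ZZ)$. Since $\Pi$ is not free (Baer~\cite{Baer}), the group $B$ violates~\ref{recognize}(b).
\end{proof}

\section{A construction of disconnected groups}\label{sec:cons}

\begin{defs}
An \emph{operator group} for a topological group $K$ is a subgroup $H$ of $\Aut K$ that contains $\iota(K)$ and carries a group topology making $\iota\colon K\to H$ and the action $H\times K\to K$ continuous.

For a ring $R$ let $\He_m(R)$ be $R^m\times R^m\times R$ with the product
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+a\cdot b').
\]
The group $\He_m(\ZZ)$ has generators $u_1,\dots,u_m,v_1,\dots,v_m,z$. Its defining relations say that $z$ is central, $[u_i,u_j]=[v_i,v_j]=1$, and $[u_i,v_j]=z^{\delta_{ij}}$.
\end{defs}

The next observation is well known.

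\begin{lemm}\label{dependent}
Let $m>n^2$, and let $a_1,b_1,\dots,a_m,b_m\in\GL_n\CC$ satisfy $[a_i,b_j]=1$ for $i\ne j$. Then $[a_i,b_i]=1$ for some~$i$. In particular, every $n$-dimensional representation of $\He_m(\ZZ)$ kills~$z$.
\end{lemm}
\begin{proof}
Some $a_i$ is a linear combination of the other matrices~$a_j$.
\end{proof}

Let $H$ be an operator group for~$K$. We build an extension of $K$ with a residually finite quotient such that each of its representations gives rise to a representation of~$H$.

\begin{cons}\label{Phi}
Let $F$ be the free group on symbols $x_{m,h}$, where $m\ge1$ and $h\in H$. Let $x_{m,h}$ act on $K$ as $h$ does. In $K\rtimes F$ consider the elements
\[
c_{(m,a,b)}=x_{m,a}\,x_{m,b}\,x_{m,ab}^{-1}\quad(a,b\in H),\qquad
c_{(m,k)}=k^{-1}x_{m,\iota(k)}\quad(k\in K).
\]
We write $\lambda$ for an index of either kind and call its first entry the \emph{level} $m(\lambda)$. Each $c_\lambda$ centralizes~$K$. Its image $r_\lambda$ in $F$ has exponent sum~$1$, hence infinite order.

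Let $Y_\lambda$ be a copy of $\He_{m(\lambda)}(\ZZ)$, with central generator~$z_\lambda$. Define the abstract group $\Phi=\Phi(K,H)$ as the free product of $K\rtimes F$ and all the $Y_\lambda$, modulo the relations
\[
[Y_\lambda,K]=1,\qquad z_\lambda=c_\lambda .
\]
The image of $K$ is normal in~$\Phi$. Let $p\colon\Phi\to Q$ be the corresponding quotient map. Then $Q$ is the tree product over a star with center $F$ and leaves $Y_\lambda$, where $z_\lambda$ is identified with~$r_\lambda$.
\end{cons}

\begin{lemm}\label{rf}
The points of $Q$ are separated by those homomorphisms to finite groups that kill all but finitely many of the $x_{m,h}$.
\end{lemm}
\begin{proof}
Write $q\in Q\smallsetminus\{1\}$ as a reduced word $f_0y_1f_1\cdots y_sf_s$ with $f_i\in F$ and $y_i\in Y_{\lambda_i}$, see~\ref{trees}. Choose an integer $e$ larger than the absolute values of all coordinates of the~$y_i$.

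Retract $F$ onto the free factor generated by the finitely many symbols occurring in the $f_i$ and the~$r_{\lambda_i}$. Hall's theorem (\ref{trees}) then gives a finite quotient $\bar F$ of $F$ that kills almost all symbols and has the following properties:
\begin{itemize}
\item $\bar f_0\neq1$ if $s=0$;
\item $\bar f_i\notin\langle\bar r_{\lambda_i}\rangle$ whenever $0<i<s$ and $\lambda_i=\lambda_{i+1}$;
\item each $\bar r_{\lambda_i}$ has order at least~$e$.
\end{itemize}
For every $\lambda$ let $e_\lambda$ be the order of $\bar r_\lambda$, and put $\bar Y_\lambda=\He_{m(\lambda)}(\ZZ/e_\lambda\ZZ)$. The element $\bar z_\lambda$ has order~$e_\lambda$. So we may form the tree product $\bar Q$ of $\bar F$ and the $\bar Y_\lambda$, and $Q$ maps onto~$\bar Q$. Our word remains reduced, so $q$ survives. It suffices to show that $\bar Q$ is residually finite.

Each $e_\lambda$ divides $|\bar F|$, and $e_\lambda=1$ outside finitely many levels. So there is a finite non-empty set $\Omega$ whose cardinality is divisible by $|\bar F|$ and by all the $|\bar Y_\lambda|$. Let $\bar F$ act freely on~$\Omega$. Any two free actions of a cyclic group on $\Omega$ are conjugate. Hence each $\bar Y_\lambda$ has a free action on $\Omega$ in which $\bar z_\lambda$ acts as $\bar r_\lambda$ does. The resulting homomorphism $\bar Q\to\mathrm{Sym}(\Omega)$ is injective on the vertex groups. Its kernel is thus a free subgroup of finite index, and $\bar Q$ is residually finite.
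\end{proof}

The kernels of the homomorphisms in~\ref{rf} form a basis at $1$ for a Hausdorff group topology $\tau$ on~$Q$.

\begin{lemm}\label{wreath}
There are a topological group $W$ containing the topological group $K\rtimes H$, and a homomorphism $\psi\colon\Phi\to W$, such that $\psi(k)=k$ for $k\in K$ and $\psi(x_{m,h})=h$. In particular, $K$ embeds in~$\Phi$.
\end{lemm}
\begin{proof}
Let $\Gamma$ be the discrete free abelian group with basis $\varepsilon_1,\varepsilon_2,\dots$. Put $W=(K\rtimes H)^\Gamma\rtimes\Gamma$, with the product topology and the action $(\gamma f)(n)=f(n+\gamma)$. Identify $K\rtimes H$ with the group of constant functions.

The given formulas define $\psi$ on $K\rtimes F$, and $w_\lambda=\psi(c_\lambda)$ centralizes~$K$. On $Y_\lambda$ put
\[
\psi(u_i)=\varepsilon_i,\qquad \psi(v_j)=(n\mapsto w_\lambda^{\,n_j}),\qquad\psi(z_\lambda)=w_\lambda .
\]
These elements commute with $K$ and with~$w_\lambda$. The $\psi(u_i)$ commute with each other, and so do the $\psi(v_j)$. Finally $[\psi(u_i),\psi(v_j)]$ is the constant function $w_\lambda^{\delta_{ij}}$. Thus all relations are respected.
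\end{proof}

\begin{prop}\label{realize}
Assume $\iota(K)\le\KO H$. Give $\Phi$ the topology induced by the injection $(\psi,p)\colon\Phi\to W\times Q$, where either
\begin{enumerate}
\item $Q$ carries the topology $\tau$, or
\item $Q$ is discrete and $\iota\colon K\to H$ is assumed to be an open map.
\end{enumerate}
Then $K$ inherits its given topology from $\Phi$, and $\KO\Phi=K$. In case (b) the subgroup $K$ is open.
\end{prop}
\begin{proof}
The assertions on the topology follow from~\ref{wreath}, and $\KO\Phi\le K$ follows from~\ref{rf}.

Let $\rho\colon\Phi\to\GL_n\CC$ be a representation, and fix $m>n^2$. By~\ref{dependent} we have $\rho(c_\lambda)=1$ for every $\lambda$ of level~$m$. This says that $\sigma(h)=\rho(x_{m,h})$ defines a homomorphism $\sigma\colon H\to\GL_n\CC$ with $\sigma\circ\iota=\rho|_K$. If $\sigma$ is continuous then it kills $\iota(K)$, and $\rho(K)=1$ as required.

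In case (b) continuity is clear because $\iota$ is open. In case (a) let $U$ be an identity neighborhood in $\GL_n\CC$. Choose identity neighborhoods $U_1\subseteq W$ and $U_2\subseteq Q$ such that $\rho(g)\in U$ whenever $\psi(g)\in U_1$ and $p(g)\in U_2$. Only finitely many $h\ne1$ satisfy $p(x_{m,h})\notin U_2$. Removing them from $H\cap U_1$ leaves an identity neighborhood in~$H$, and $\sigma$ maps it into~$U$.
\end{proof}

\begin{rema}\label{dense}
If $H$ is discrete then it suffices to use the indices $(m,k)$ with $k$ in a dense subset of~$K$. Indeed, $\sigma$ is then automatically continuous, and $\rho$ kills that dense subset.
\end{rema}

\section{Topological groups, Lie groups and pro-Lie groups}\label{sec:crit}

For locally compact $K$ we give $\Aut K$ the Braconnier topology, that is, the coarsest topology for which $\alpha\mapsto\alpha$ and $\alpha\mapsto\alpha^{-1}$ are continuous into the compact-open topology. Then $\Aut K$ is an operator group, and the inclusion of any operator group into it is continuous, cf.~\cite[\S\,26]{HR}.

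\begin{theo}\label{tg}
A topological group $K$ belongs to $\KO{\cl{TG}}$ if, and only if, $\iota(K)\le\KO H$ for some operator group~$H$. For locally compact $K$ this is equivalent to $\iota(K)\le\KO{\Aut K}$.
\end{theo}
\begin{proof}
If $K=\KO G$, let $H$ be the quotient of $G$ by the centralizer of~$K$. This is an operator group, and $\iota(K)\le\KO H$ by~\ref{basic}. The converse is~\ref{realize}(a). The last assertion follows from~\ref{basic} and the remarks above.
\end{proof}

\begin{theo}\label{lie}
A topological group $K$ belongs to $\KO{\cl{Lie}}$ if, and only if, it is a Lie group with
\[
\iota(K)\le\KO{(\Aut K)_\discr}.
\]
In that case $K=\KO G$ for a Lie group $G$ in which $K$ is open. Moreover, $\KO{\cl{SepLie}}=\cl{SepLie}\cap\KO{\cl{Lie}}$.
\end{theo}
\begin{proof}
Let $K=\KO G$ for a Lie group~$G$. Then $K$ is a Lie group. It lies in the kernel of the adjoint representation, so it centralizes~$G_0$. Thus $G\to(\Aut K)_\discr$ has open kernel, and the condition follows from~\ref{basic}.

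Conversely, let $K$ be a Lie group, and let $H$ be any discrete group with $\iota(K)\le H\le\Aut K$ and $\iota(K)\le\KO H$. The action of $H$ on the Lie algebra of $K$ is a representation, so $K$ centralizes~$K_0$. Hence $\iota$ is continuous, $H$ is an operator group, and~\ref{realize}(b) yields the required Lie group.

Now let $K\in\KO{\cl{Lie}}$ be separable. Then $\iota(K)$ is countable and $|\Aut K|\le2^{\aleph_0}$. For $a\in\iota(K)$ and $n\ge1$ there is a finitely generated subgroup of $\Aut K$ that contains $a$ and all of whose $n$-dimensional representations kill~$a$. Otherwise an ultraproduct would give a homomorphism $\Aut K\to\GL_nE$ not killing~$a$, where $E$ is a field of characteristic~$0$. The matrix entries generate a subfield of cardinality at most $2^{\aleph_0}$. That subfield embeds in~$\CC$, a contradiction.

These countably many subgroups generate a countable group $H$ with $\iota(K)\le\KO H$. Using~\ref{dense} with a countable dense subset we make $Q$ countable, and then $\Phi$ is separable. The reverse inclusion is clear.
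\end{proof}

Let $K$ be a pro-Lie group. Call $\cM\subseteq\cN(K)$ \emph{cofinal} if each member of $\cN(K)$ contains a member of~$\cM$. Let $\Aut_\cM K$ be the group of automorphisms that map each member of $\cM$ onto itself. For $M\in\cM$ let $H_M$ be the discrete group induced by $\Aut_\cM K$ on $K/M$.

\begin{theo}\label{prolie}
A topological group $K$ belongs to $\KO{\cl{ProLie}}$ if, and only if, it is a pro-Lie group and there is a cofinal $\cM\subseteq\cN(K)$ with $\iota(K/M)\le\KO{H_M}$ for all $M\in\cM$.
\end{theo}
\begin{proof}
Let $K=\KO G$ with $G\in\cl{ProLie}$. Then $K$ is a pro-Lie group. Since Lie groups have no small subgroups, each $M=K\cap N$ with $N\in\cN(G)$ lies in $\cN(K)$, and these subgroups form a cofinal set~$\cM$. The group $q_N(K)\le\KO{G/N}$ centralizes $(G/N)_0$. So the open preimage of $(G/N)_0$ in $G$ acts trivially on $K/M$. Hence $G\to H_M$ is continuous and maps $K$ into $\KO{H_M}$.

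Conversely, assume the condition. The proof of~\ref{lie} shows that $G_M=\Phi(K/M,H_M)$ is a Lie group with open subgroup $\KO{G_M}=K/M$.

For $M_1\le M_2$ in $\cM$ the surjections $K/M_1\to K/M_2$ and $H_{M_1}\to H_{M_2}$ map the generators and relations of~\ref{Phi} onto their counterparts. So they induce a homomorphism $G_{M_1}\to G_{M_2}$, which is continuous because it is continuous on $K/M_1$. The limit $G$ of this projective system is a pro-Lie group. It contains $K=\varprojlim K/M$ as the kernel of $G\to\prod_MG_M/(K/M)$, and thus $\KO G\le K$.

The abstract group $\Phi(K,\Aut_\cM K)$ maps compatibly onto all the~$G_M$. So each projection $G\to G_M$ is surjective. It is also open, because it restricts to the quotient map from $K$ onto the open subgroup $K/M$. The kernels of the projections converge to~$1$. Therefore every representation of $G$ factors through a representation of some~$G_M$, and kills~$K$.
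\end{proof}

\begin{coro}\label{conseq}
\begin{enumerate}
\item If $\mathcal C$ is one of $\cl{TG}$, $\cl{LCG}$, $\cl{Lie}$, $\cl{SepLie}$, $\cl{ProLie}$ then every abelian member of $\mathcal C$ lies in $\KO{\mathcal C}$.
\item $\cl{Lie}\cap\KO{\cl{ProLie}}=\KO{\cl{Lie}}$. In particular, a discrete group $K$ lies in $\KO{\cl{ProLie}}$ precisely if $\iota(K)\le\KO{(\Aut K)_\discr}$.
\item A compact group lies in $\KO{\cl{ProLie}}$ precisely if it is abelian.
\end{enumerate}
\end{coro}
\begin{proof}
For abelian $K$ the group $\iota(K)$ is trivial. So (a) follows from~\ref{realize}(b) with $H=1$, from~\ref{lie} and from~\ref{prolie}. If $K$ is a Lie group then every cofinal $\cM$ contains the trivial subgroup, and (b) follows.

For (c) it suffices, by~\ref{prolie}, to show that a compact Lie group $K$ with $\iota(K)\le\KO{(\Aut K)_\discr}$ is abelian. We know that $K_0$ is a central torus. Put $n=|K/K_0|$ and $\Omega=\{x\in K\mid x^n=1\}$. Since $K_0$ is divisible and has finite $n$-torsion, the set $\Omega$ is finite and meets every coset of~$K_0$. The permutation representation of $\Aut K$ on $\Omega$ kills $\iota(K)$. So $K=\Omega K_0$ is abelian.
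\end{proof}

\begin{rema}
In the proof of~\ref{realize} the values of $\sigma$ lie in $\rho(\Phi)$. So the argument also works for unitary representations and for those with finite image. For instance, an abstract group $K$ is the finite residual of some group precisely if $\iota(K)$ lies in the finite residual of $\Aut K$.
\end{rema}

\section{Partial results for locally compact groups}

Let $\Aut^\circ K$ denote $\Aut K$ with the group topology that makes $\iota$ continuous and open. This is an operator group, with open normal subgroup $\iota(K)\cong K/\mathrm Z(K)$.

\begin{theo}\label{lcg}
For locally compact $K$ we have the implications
\[
\iota(K)\le\KO{\Aut^\circ K}\ \Longrightarrow\ K\in\KO{\cl{LCG}}\ \Longrightarrow\ \iota(K)\le\KO{\Aut K}.
\]
All three conditions are equivalent if $K/\mathrm Z(K)$ has a dense commutator group.
\end{theo}
\begin{proof}
The implications follow from~\ref{realize}(b) and~\ref{tg}. Assume the last condition, and let $\sigma$ be a representation of $\Aut^\circ K$. The group $\Aut K$ acts by conjugation on the linear span of $\sigma(\iota(K))$, and $\alpha$ maps $\sigma(\iota(k))$ to $\sigma(\iota(\alpha(k)))$. This action is continuous for the Braconnier topology, so it kills $\iota(K)$. Thus $\sigma(\iota(K))$ is abelian. It is trivial if $K/\mathrm Z(K)$ has a dense commutator group.
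\end{proof}

If $K$ is compact and connected then $K/\mathrm Z(K)$ is a product of simple compact Lie groups \cite[9.24]{HMc}, and $\Aut K$ permutes the factors.

\begin{coro}\label{cpconn}
A compact connected group $K$ lies in $\KO{\cl{LCG}}$ if, and only if, every simple factor of $K/\mathrm Z(K)$ has an infinite orbit under $\Aut K$.
\end{coro}
\begin{proof}
A finite orbit gives a representation of $\Aut^\circ K$ on the Lie algebra of the corresponding subproduct, and this is non-trivial on $\iota(K)$. Conversely, for any representation of $\Aut^\circ K$ the factors on which it is non-trivial form a finite invariant set. Now use~\ref{lcg}.
\end{proof}

The second implication in~\ref{lcg} cannot be reversed in general.

\begin{exam}\label{counter}
We construct a discrete group in $\KO{\cl{TG}}\smallsetminus\KO{\cl{LCG}}$.

Fix $i\ge1$. For $s\in\NN$ let $V_s=\QQ^{2i}$, and choose $\omega_s\in\bigwedge^2V_s$ of rank~$2i$. Let $Z$ be the quotient of $\bigoplus_s\bigwedge^2V_s$ by the span of all $\omega_s-\omega_t$. Let $B_i$ be the discrete group $(\bigoplus_sV_s)\times Z$ with product
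\[
(v,w)(v',w')=\Bigl(v+v',\ w+w'+\tfrac12\sum\nolimits_s v_s\wedge v'_s\Bigr).
\]
It is countable and torsion-free. Let $z_i$ be the common image of the $\omega_s$, a central element of~$B_i$. The $V_s$ generate pairwise commuting subgroups, and each of these has $z_i$ in its commutator group. Hence $z_i\in\KO{B_i}$ by~\ref{dependent}. Every preimage of $z_i$ in $\bigoplus_s\bigwedge^2V_s$ has a component of rank~$2i$. So $z_i$ is not a product of fewer than $i$ commutators.

Put $B=\prod_iB_i$, with the product topology, and $z=(z_i)_i$. Then $z\in\KO B$ but $z\notin B'$. Choose a (discontinuous) homomorphism $\chi\colon B\to\CC^\times$ with $\chi(z)\ne1$.

By~\ref{fields} there are fields $F_i$ of distinct odd characteristics with $\Aut F_i=B_i$. The discrete simple groups $\Sigma_i=\mathrm{PSL}_2F_i$ are pairwise non-isomorphic, and $\KO{\Sigma_i}=\Sigma_i$ by \cite[10.8]{St}. Consider the discrete group
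\[
K=\Bigl(\bigoplus\nolimits_i\Sigma_i\Bigr)\rtimes\langle z\rangle .
\]
The group $B$ acts continuously on~$K$. So $\KO{\Aut K}$ contains $\iota(z)$ as well as all $\iota(\Sigma_i)$, and $K\in\KO{\cl{TG}}$ by~\ref{tg}.

Suppose that $K=\KO G$ for a locally compact group~$G$. The $\Sigma_i$ are the minimal normal subgroups of~$K'$, so each is characteristic in~$K$. The maps $G\to\Aut\Sigma_i\to B_i$ combine to a homomorphism $\beta\colon G\to B$ with $\beta(z)=z$.

An element of $G$ that centralizes $g\in\Sigma_i$ fixes $(\tr g)^2\in F_i$. Every element of $F_i$ is a trace, and the squares generate~$F_i$. So $G$ acts on $F_i$ with open stabilizers. Let $U$ be an almost connected open subgroup of~$G$. Its image in $\Aut F_i$ is compact in the topology of pointwise convergence. This image is also countable and torsion-free, hence trivial. Thus $\beta(U)=1$, and $\chi\circ\beta$ is a representation of $G$ that does not kill~$z$. This is a contradiction.
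\end{exam}

\section{An open question}

\begin{prob}
Characterize $\KO{\cl{LCG}}$ without restrictions on $K/\mathrm Z(K)$.

\medskip\noindent\emph{Comments.} Let $K\in\KO{\cl{TG}}$ be locally compact. The proof of~\ref{lcg} shows that every representation of $\Aut^\circ K$ has abelian image on $\iota(K)$. If all these images are trivial then $K\in\KO{\cl{LCG}}$. By~\ref{counter}, a non-trivial abelian image can be a real obstruction.
\end{prob}

\section{Appendix: quoted results}\label{sec:app}

\begin{theo}[Mal'tsev; see {\cite[Ch.\,XVII, XVIII]{Hob}} and {\cite[10.1]{St}}]\label{maltsev}
Let $L$ be a connected Lie group.
\begin{enumerate}
\item If its radical and a Levi subgroup are linear then so is~$L$.
\item If $L$ is semisimple and linear then so are its quotients by discrete central subgroups.
\item If $L$ is a solvable semidirect product of a torus and a simply connected normal subgroup then $L$ is linear.
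\item If $L$ is semisimple and simply connected then $\KO L$ is discrete, central and finitely generated, and $L/\KO L$ is linear.\qed
\end{enumerate}
\end{theo}

\begin{theo}[Hofmann and Morris {\cite[Ch.\,3, 4, 7]{HM}}]\label{HM}
Projective limits of Lie groups are pro-Lie groups, and so are closed subgroups and completed Hausdorff quotients of pro-Lie groups. For a pro-Lie group~$G$ the set $\cN(G)$ is a filter basis converging to~$1$, and $G=\varprojlim G/N$. Each $q_N$ induces a surjection of Lie algebras. The Lie algebra of $G$ is the semidirect sum of a pro-solvable ideal and a product of finite-dimensional simple Lie algebras.\qed
\end{theo}

\begin{theo}[Yamabe, see~\cite{MZ}; Iwasawa {\cite[Thm.\,11]{Iw}}]\label{iwasawa}
An almost connected locally compact group $G$ is a pro-Lie group, and $\cN(G)$ has compact members. If $G$ is connected then it contains a compact subgroup $C$ and a connected local Lie group $V$ centralizing $C$ such that $VC$ is an identity neighborhood.\qed
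\end{theo}

\begin{theo}[Serre {\cite[I.4, I.5]{Se}}; Hall~\cite{Ha}]\label{trees}
Consider a tree product over a star with center $F$, leaves $Y_\lambda$ and edge groups $E_\lambda=F\cap Y_\lambda$. Call a word $f_0y_1f_1\cdots y_sf_s$ with $f_i\in F$ and $y_i\in Y_{\lambda_i}\smallsetminus E_{\lambda_i}$ \emph{reduced} if $f_i\notin E_{\lambda_i}$ whenever $0<i<s$ and $\lambda_i=\lambda_{i+1}$, and if $f_0\ne1$ in case $s=0$. The reduced words represent exactly the non-trivial elements. A subgroup that meets all conjugates of the vertex groups trivially is free.

Finitely generated subgroups of a free group are closed in its profinite topology.\qed
\end{theo}

\begin{theo}[Dugas and G\"obel~\cite{DG}; Schreier and van der Waerden~\cite{SW}]\label{fields}
Every infinite group is the full automorphism group of some extension field of any given field. For an infinite field $F$ one has $\Aut(\mathrm{PSL}_2F)=\mathrm{PGL}_2F\rtimes\Aut F$, and the abstract group $\mathrm{PSL}_2F$ determines~$F$.\qed
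\end{theo}

\end{document}
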